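# The number of time-frequency ridges of a chaotic trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive asymptotic laws for the number of ridges in the spectrogram or wavelet scalogram of a single trajectory. A ridge is counted when its height is at least a fraction $\epsilon$ of that of the main ridge. For maps described by a Young tower with return-time tail $t^{-\gamma}$, we prove that this number grows as a power of the window length. The exponent is $1-\epsilon$ if $\gamma>2$. When the long excursions are spent in a resonance, it is $1-\sqrt\epsilon$ if $\gamma=2$ and $(1-1/\gamma)(1-\epsilon^{\gamma/(2\gamma-2)})$ if $1<\gamma<2$. The ridge count therefore separates regular, weakly chaotic and strongly chaotic motion, and it determines the trapping exponent. For strong chaos we also obtain the limiting distribution of the count and prove that almost all ridges are short.

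*Keywords:* time-frequency analysis; wavelet ridges; resonance trapping; Young towers.

## 1 Introduction

A chaotic trajectory of a Hamiltonian system can follow a regular motion for a long time before it returns to the chaotic sea. Frequencies computed on finite windows detect such episodes [1]. Chandre, Wiggins and Uzer [2] proposed to use all the *ridges* of the time-frequency landscape, that is, its local maxima in frequency above a relative threshold. They observed numerically a few flat ridges for regular motion, one dominant curve for weak chaos, and many short ridges for strong chaos. They suggested the number of ridges as a measure of chaos, and it has since been used in this way [3]. Their analysis does not say how large this number is, or which property of the dynamics it measures.

The mathematical theory concerns other signals or other quantities. Frequency extraction for sums of regular oscillations is studied in Refs. [4–6]. For Gaussian noise, Liu, Sheu and Wu [7] bound the displacement of a ridge, and Abreu [8] computes the density of spectrogram maxima. The closest results concern the *highest* value of a periodogram. It has a Gumbel limit for independent variables [9] and for weakly dependent processes [10]. For heavy-tailed sequences, Mikosch, Resnick and Samorodnitsky [11] found a normalization that makes it tight. To our knowledge, no law for the ridge count has been proved for a chaotic dynamical system.

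In this article we obtain such laws. Let $N_\epsilon$ be the number of ridges detected with threshold $\epsilon$ and window length $\sigma$. Under the hypotheses of Sec. 3,

$$
\frac{\log N_\epsilon}{\log\sigma}\longrightarrow\alpha(\epsilon)=
\begin{cases}
0 & \text{quasiperiodic motion},\\
(1-1/\gamma)\left(1-\epsilon^{\gamma/(2\gamma-2)}\right) & \text{weak chaos, } 1<\gamma<2,\\
1-\sqrt\epsilon & \text{weak chaos, } \gamma=2,\\
1-\epsilon & \text{strong chaos, } \gamma>2.
\end{cases}\tag{1}
$$

The last exponent is the one that independent exponential heights would give, by the counting familiar from the random energy model [12]. The two middle exponents come from interference between separate visits to the same resonance.

Section 2 defines the ridge count and Sec. 3 the models. The results are stated in Sec. 4. Appendix A reduces the transform to a martingale. Appendices B and C contain the proofs for weak and strong chaos.

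## 2 Time-frequency analysis

### 2.1 Windowed Fourier and wavelet transforms

Let $f_n=f\circ T^n$ be a bounded real observable along a trajectory of a map $T$. Put

$$
G(t,\xi)=\frac{e^{-t^2/2w(\xi)^2}}{\pi^{1/4}w(\xi)},\qquad
Z(u,\xi)=\sum_{n\in\mathbb Z}f_n\,G\Big(\frac{n-u}{\sigma},\xi\Big)e^{-i\xi n},\qquad
P=\frac{|Z|^2}{\sigma}.
$$

For $w=1$, $P$ is the spectrogram. For $w(\xi)=\eta/\xi$, it is the normalized scalogram of Ref. [2] for a Gabor wavelet with center frequency $\eta$. All results hold for both choices.

### 2.2 Ridge plots

Fix a compact interval $I\subset(0,\pi)$ and $0<\epsilon<1$. A ridge at time $u$ is a local maximum of $P(u,\cdot)$ in the interior of $I$. It is *detected* if

$$P(u,\xi)\ge\epsilon\max_I P(u,\cdot).\tag{2}$$

We write $N_\epsilon$ for the number of detected ridges at $u=0$. All limits are taken as $\sigma\to\infty$.

A *regular signal* is a sum $q_n=\sum_kA_ke^{i(\omega_kn+\phi_k)}$ with summable amplitudes $A_k>0$ and distinct $\omega_k\in(-\pi,\pi]$. We always assume that some $\omega_k$ lies in $I$ and that none is an endpoint of $I$.

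## 3 Models

### 3.1 Young towers

A Young tower [13] divides a trajectory into excursions from a hyperbolic set, labelled by symbols $a=(a_j)_{j\in\mathbb Z}$ from a countable alphabet. Their law $\mathbb P$ is stationary and Gibbs–Markov. This means that $\mathbb P(a_0\mid a_1,a_2,\dots)$ is positive and that its logarithm changes by at most $C\theta^k$ when the symbols after $a_k$ are altered, for some $\theta<1$.

Excursion $j$ lasts $R_j=R(a_j)$ steps. We assume that $m=\mathbb ER<\infty$ and that the values of $R$ have greatest common divisor one. A state is a pair $(a,l)$ with $0\le l<R(a_0)$. The map increases $l$ by one, and at the end of the excursion it shifts $a$ and resets $l$ to zero. Initial conditions are drawn from the invariant measure $\mu=m^{-1}\,\mathbb P\times\text{counting}$. The observable is bounded and satisfies

$$|f(a,l)-f(a',l)|\le C\theta^k\quad\text{if } a_j=a'_j\text{ for }|j|\le k.$$

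Hölder observables of nonuniformly hyperbolic maps, in any dimension, have this form [14, Sec. 2].

### 3.2 Strong chaos and trapping

We consider two hypotheses.

**(S)** $\mathbb P(R>t)=O(t^{-\gamma})$ for some $\gamma>2$.

**(W)** $\mathbb P(R>t)\sim c_Rt^{-\gamma}$ with $1<\gamma\le2$. Moreover there is a regular signal $q$, whose phases may depend on $a_0$, such that

$$\sum_{l<R(a_0)}|f(a,l)-q_l|\le Q(a_0),\qquad \mathbb P(Q>t)=o(t^{-\gamma}).$$

Hypothesis (S) covers Anosov maps, dispersing billiards and Bunimovich flowers, after replacing $T$ by a power if necessary [13,14].

Hypothesis (W) says that a long excursion spends most of its time near one periodic or quasiperiodic motion. An example is the intermittent map of Ref. [15] with its neutral fixed point turned into a cycle, by letting each iterate of the left branch last a fixed number of steps, at least three. Any Hölder observable whose values on the cycle form a regular signal as in Sec. 2.2 then satisfies (W). Towers over baker's maps give piecewise affine area-preserving examples.

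## 4 The number of ridges

### 4.1 Quasiperiodic trajectory

The following statement is essentially known [2,4]. It also covers a window lying deep inside a single trapping episode.

**Proposition 1.** *Suppose that $\sum_{|n|\le C\sigma}|f_n-q_n|=o(\sigma)$ for every $C$, with $q$ regular. Let $A_*$ be the largest amplitude in $I$, and suppose that no $A_k^2$ equals $\epsilon A_*^2$. Then $N_\epsilon=\#\{k:\omega_k\in I,\ A_k^2>\epsilon A_*^2\}$ for large $\sigma$.*

*Proof.* Replace $f$ by $q$ and discard all but finitely many harmonics, the discarded ones having total amplitude at most $\delta$. This changes $Z/\sigma$ by $O(\delta)+o(1)$ in the $C^2$ norm in the variable $\sigma\xi$. By Poisson summation, what remains is asymptotically a sum of Gaussian peaks with heights proportional to $A_k$ and separations tending to infinity. Above any fixed positive level, each peak has at most one critical point, which is a nondegenerate maximum. This persists for small $\delta$. ∎

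### 4.2 Weakly chaotic motion

**Theorem 2.** *Under (W), $\log N_\epsilon/\log\sigma$ converges in probability to*

$$\Big(1-\frac1\gamma\Big)\Big(1-\epsilon^{\gamma/(2\gamma-2)}\Big)\quad\text{if }1<\gamma<2,\qquad\quad 1-\sqrt\epsilon\quad\text{if }\gamma=2.$$

The single dominant curve seen during a trapping thus splits into many ridges once the window contains many trappings.

For fixed $\epsilon$, the first exponent increases strictly from $0$ to $(1-\epsilon)/2$ as $\gamma$ goes from $1$ to $2$. Since $(1-\epsilon)/2<1-\sqrt\epsilon<1-\epsilon$, one threshold suffices to distinguish all the cases in Eq. (1), and to determine $\gamma$ under (W).

### 4.3 Strongly chaotic motion

**Theorem 3.** *Under (S), the signal has a continuous power spectrum $S$ on $I$. Assume that $S$ is not identically zero there, and put $V=S/w$.*

*(i) $\log N_\epsilon/\log\sigma\to1-\epsilon$ in probability.*

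*(ii) Suppose that $V$ attains its maximum only at an interior point $\xi_*$, and that*

$$V(\xi)/V(\xi_*)=1-\tfrac12\tau^2(\xi-\xi_*)^2+o\big((\xi-\xi_*)^2\big),\qquad\tau>0.$$

*Let $\nu=\sigma w(\xi_*)/\tau$. Then for every $x>0$,*

$$\mu\big(N_\epsilon>x\,\nu^{1-\epsilon}\big)\longrightarrow\exp(-x^{1/\epsilon}).$$

*For $\epsilon<1/2$, moreover, $N_\epsilon^2/(\nu N_{2\epsilon})\to1$ in probability.*

*(iii) Let $\delta>0$. Call a detected ridge short if its connected component in the region (2) of the time-frequency plane is contained in $|u|<\delta\sigma$. The proportion of short ridges tends to one in probability.*

The time $\tau$ is the inverse width of the dominant spectral peak. By (ii), two counts made on one trajectory estimate this coherence time consistently.

## 5 Conclusion

For the systems of Sec. 3, the distinction between weak and strong chaos proposed in Ref. [2] takes the exact form (1). The exponents are the same for both transforms, for all admissible coordinates and in every dimension.

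The results concern maps and long windows, and we have not estimated rates of convergence. Numerical work suggests a recurrence exponent between $1$ and $2$ for typical area-preserving maps with mixed phase space [16]. No tower is known for the standard map, so applying Theorem 2 to it remains conjectural.

## Appendix A. Martingale approximation of the transform

Set

$$L=\log\sigma,\qquad\Omega=e^{\sqrt L},\qquad K=\sigma^{1/\gamma}L,\qquad
\ell=\begin{cases}(\sigma/L)^{1/\gamma},&\gamma<2,\\ \sqrt\sigma,&\gamma\ge2.\end{cases}$$

The positive constants $C,c$ do not depend on $\sigma$ and may change from line to line. We have $L^C\ll\Omega\ll\sigma^c$, $K\le\ell L^2$ and $\sigma\mathbb E[R^2;R\le K]\le\ell^2L^C$. We abbreviate "with probability tending to one" as w.h.p., and write $\|\zeta\|$ for the distance from $\zeta$ to $2\pi\mathbb Z$.

### A.1 Independent excursions

We may assume that the symbols are independent. This reduction is due to Zweimüller and Korepanov [17]; see Ref. [14, Sec. 2] for two-sided towers. We recall it in order to check that it preserves our hypotheses.

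Suppose that the future sequence has a density with respect to $\mathbb P$ whose logarithm has Lipschitz constant at most $B$ in the metric $\theta^k$. After one symbol is drawn, the remainder has a density $\varrho$ with constant at most $C+\theta B$. Choose $B>C+\theta B$, so that $e^{-B}\le\varrho\le e^B$. For a small fixed $p$, the density $(\varrho-p)/(1-p)$ again has constant at most $B$. We can therefore restart from $\mathbb P$ with probability $p$ after each symbol.

This cuts the sequence into independent words of geometric length, and the tower over words projects onto the original tower with its measure. Every word has positive probability, so the greatest common divisor remains one. Given the length of a word, each successive letter has conditional probability at most $e^B$ times its stationary probability. Hence (S) is preserved.

Under (W), the time $R'$ spent by a word outside its longest excursion has tail $O(t^{-2\gamma})$. By the ergodic theorem, the mean number of letters with $R>t$ in a word is $p^{-1}\mathbb P(R>t)$. The mean number of pairs of such letters is $O(t^{-2\gamma})$. The duration of a word therefore has tail $\sim p^{-1}c_Rt^{-\gamma}$. We take the phases from the longest excursion. The error is then at most $CR'$ plus the sum of $Q$ over the letters, which has tail $o(t^{-\gamma})$. So (W) is preserved.

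From now on the symbols are independent, and $m$ and $c_R$ refer to the new tower.

### A.2 A decomposition

Let $\mathbb E_j$ denote conditional expectation given $(a_i)_{i\le j}$, and let $\Phi_j$ be a function $\Phi(a)$ composed with the $j$-th shift. We say that $\Phi$ has *weight* $Q=Q(a_0)$ if $|\Phi|\le Q$ and if $\Phi$ changes by at most $Q\theta^k$ when the symbols with $|i|>k$ are altered. We allow $\theta<1$ to be increased when necessary. Put

$$\rho=\mathbb EQ+\sum_{k\ge0}\theta^kQ_{-k},\qquad \mathcal T\Phi=e^{-i\zeta R_0}\Phi_1.$$

The next lemma is a version, with a random clock, of Gordin's decomposition and its use for Fourier sums [18].

**Lemma 1.** *For $\zeta\notin2\pi\mathbb Z$ we have $\Phi=D+U-\mathcal TU$, where $\mathbb E_0D=D$, $\mathbb E_{-1}D=0$ and*

$$|U|\le C\rho_{-1}/\|\zeta\|,\qquad |D|\le C\rho\min(R_0,1/\|\zeta\|).$$

*If $\zeta=0$ and $\mathbb E\Phi=0$, the same decomposition holds with $|U|,|D|\le C\rho$.*

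*Proof.* Let $\hat R=\mathbb Ee^{-i\zeta R}$. Aperiodicity and $0<m<\infty$ give $|1-\hat R|\ge c\|\zeta\|$. Write $\Phi=\sum_{r\ge0}\Phi^{(r)}$, where the partial sums are the conditional expectations given $a_{-r},\dots,a_r$. Then $|\Phi^{(r)}|\le CQ\theta^r$. Put $\kappa=\sum_r\mathbb E\mathcal T^r\Phi^{(r)}$ and $U=U_+-U_-$, where

$$U_+=\sum_r\sum_{0\le k<r}\mathbb E_{-1}\mathcal T^k\Phi^{(r)}+\frac{\kappa}{1-\hat R},\qquad
U_-=\sum_{k\ge1}(1-\mathbb E_{-1})\mathcal T^{-k}\Phi.$$

The double sum and $\kappa$ are $O(\mathbb EQ)$, and $|U_-|\le\sum_{k\ge1}\theta^{k-1}Q_{-k}$. We have $\mathbb E_0\mathcal T=\mathcal T\mathbb E_{-1}$, and $\mathcal T^r\Phi^{(r)}$ depends only on $a_0,\dots,a_{2r}$. Consequently

$$U_+-\mathbb E_{-1}\mathcal TU_+=\mathbb E_{-1}\Phi,\qquad
\Phi+U_--\mathcal TU_-=\mathbb E_0\Phi+\sum_{k\ge1}(\mathbb E_0-\mathbb E_{-1})\mathcal T^{-k}\Phi.$$

So $D=\Phi-U+\mathcal TU$ is a martingale difference. The constant in $U_+$ contributes $-\kappa(1-e^{-i\zeta R_0})/(1-\hat R)$ to $D$, which gives the bound. For $\zeta=0$ we have $\kappa=\mathbb E\Phi=0$, and this constant is omitted. ∎

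For $\zeta\in I$, the formulas have two further consequences. If $\Phi$ depends only on $a_0$, then so does $D$, and $D=\Phi+O(\mathbb EQ)$. If $Q\le b$, then $D$ has weight $Cb$, because the part coming from $\Phi^{(r)}$ is $O(b(r+1)\theta^r)$ and involves only symbols with $|i|\le2r+1$.

### A.3 The transform

Number the excursions so that excursion $0$ is in progress at time $-\lceil\sigma L\rceil$. We condition on $a_0$ and on the level $l$ at that time. Their law does not depend on $\sigma$, and our limits will not depend on their values. The other symbols remain independent.

Let $n_j$ be the starting time of excursion $j$, and put

$$J=\lceil2\sigma L/m\rceil,\qquad t_j=\frac{n_1+m(j-1)}{\sigma},\qquad \tilde n_j=n_1+\sum_{1\le i<j}\min(R_i,K).$$

W.h.p. $R_j\le K$ for $1\le j\le J$, and then $\tilde n_j=n_j$. By Bernstein's inequality, outside an event of probability $e^{-\Omega}$,

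$$\max_{1\le j\le J+1}|\tilde n_j-\sigma t_j|\le\sigma^{1-c}.\tag{A.1}$$

We also use Freedman's inequality [19]. For a real martingale with increments bounded by $b$, the probability that it exceeds $x$ while its predictable variance is at most $v$ is at most $\exp(-x^2/(2v+2bx))$.

Let $\zeta\in I$ and $Q\le b$. Let $\chi_j$ be predictable, with deterministic bounds $|\chi_j|\le\bar\chi_j\le1$. Then for $y\ge1$, with probability at least $1-Ce^{-y}$,

$$\Big|\sum_{j=1}^J\chi_jD_j\Big|\le C\Big(y\,\mathbb EQ^2\sum_j\bar\chi_j^2\Big)^{1/2}+Cyb.\tag{A.2}$$

Indeed, $\mathbb E_{j-1}|D_j|^2\le C(\mathbb EQ^2+\sum_{k\ge1}\theta^kQ_{j-k}^2)$. Bernstein's inequality for the independent $Q_i^2$ bounds the predictable variance by $C\mathbb EQ^2\sum\bar\chi_j^2+Cyb^2$, and Freedman's inequality applies.

Let $s=u/\sigma\in[-1,1]$, and let $\Gamma(t)$ be one of the windows $(-it)^k\partial_s^{k'}G(t-s,\xi)$ with $k+k'\le3$. Define

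$$Z_\Gamma=\sum_nf_n\Gamma(n/\sigma)e^{-i\xi n},\qquad M_\Gamma=\sum_{j=1}^J\Gamma(t_j)e^{-i\xi\tilde n_j}D_j(\xi).$$

Here $D(\xi)$ is given by Lemma 1 for $\zeta=\xi$ and

$$\Phi=F_\xi=\mathbf 1_{R\le K}\sum_{l<R}f(a,l)e^{-i\xi l}.$$

The derivatives of $Z$ in the variables $(s,\sigma\xi)$ equal the corresponding $Z_\Gamma$ up to $O(1)$.

Suppose that $F_\xi$ has weight $Q$ for all $\xi$; the choice $Q=CR\mathbf 1_{R\le K}$ is always possible. Apply (A.2) to the part $Q\le b$ and bound the rest in absolute value. With probability at least $1-Ce^{-y}$,

$$|M_\Gamma|\le C\sqrt{y\sigma\,\mathbb E[Q^2;Q\le b]}+Cyb+\Theta,\qquad \mathbb E\Theta\le C\sigma\mathbb E[Q;Q>b]+o(1),\tag{A.3}$$

where $\Theta\ge0$ does not depend on $(s,\xi)$.

If the observable vanishes on excursions longer than $b$, differentiating the formulas of Lemma 1 gives

$$\sup_{\xi\in I}|\partial_\xi D|\le Cb^2\sum_i\theta^{|i|}R_i.\tag{A.4}$$

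In particular $Z_\Gamma$ and $M_\Gamma$ have Lipschitz constants at most $\sigma^C$ w.h.p. By a union bound over a net, (A.3) with $y=CL$ holds w.h.p. *uniformly* in $(s,\xi)$.

**Lemma 2.** *W.h.p., uniformly in $|s|\le1$ and $\xi\in I$, we have $|Z_\Gamma-M_\Gamma|\le\ell\sigma^{-c}$ and $|Z_\Gamma|\le\ell L^C$.*

*Proof.* W.h.p. $\sum_{j=1}^J(R_j^2+\rho_j^2)\le\ell^2L^C$. By (A.1), times outside excursions $1,\dots,J$ contribute $O(\sigma e^{-cL^2})$. Freezing the window during each excursion costs $C\sum R_j^2/\sigma$ and leaves $\sum_j\Gamma(n_j/\sigma)e^{-i\xi n_j}(F_\xi)_j$.

Insert Lemma 1. After summation by parts, the terms containing $U$ contribute at most $C\sum R_j\rho_j/\sigma+o(1)$. All these errors are $O(\ell^2L^C/\sigma)$.

Finally, replace $\Gamma(\tilde n_j/\sigma)$ by $\Gamma(t_j)$. The difference is predictable, and we set it to zero whenever $|\tilde n_j-\sigma t_j|>\sigma^{1-c}$. By (A.2), the error is $O(\ell\sigma^{-c}L^C)$ on a net, hence everywhere. The second bound follows from (A.3) with $b=CK$. ∎

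### A.4 Equidistribution and critical points

**Lemma 3.** *Let $\Phi$ have weight $1$, and let the deterministic sequence $\chi_j$ have supremum and total variation at most $1$. With probability at least $1-Ce^{-\Omega}$,*

$$\sum_{j=1}^J\chi_je^{-i\zeta\tilde n_j}\Phi_j=O(\sigma/\Omega)+
\begin{cases}0&\text{if }\|\zeta\|\ge\Omega/\sigma,\\ \mathbb E\Phi\,\sum_j\chi_je^{-i\zeta\sigma t_j}&\text{if }|\zeta|\le\Omega^2/\sigma.\end{cases}$$

*Proof.* In the first case use Lemma 1 with $\min(R,K)$ in place of $R$. This changes $\hat R$ by $o(\|\zeta\|)$, so the constants are uniform. The terms containing $U$ contribute $O(1/\|\zeta\|)$. The martingale has increments and conditional variances $O(K)$, so it is $O(\sqrt{\Omega JK}+\Omega K)$ by Freedman's inequality.

In the second case replace $\tilde n_j$ by $\sigma t_j$, using (A.1). Then apply the same argument, with the case $\zeta=0$ of Lemma 1, to $\Phi-\mathbb E\Phi$. The coefficients $\chi_je^{-i\zeta\sigma t_j}$ have variation $O(\Omega^2L)$. ∎

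From now on $Z(\xi)=Z(0,\xi)$, and $M(\xi)$ is the corresponding martingale.

**Lemma 4.** *Let $r=\sigma^{\delta-1}$ with $0<\delta<1$. Suppose that $|Z(\xi_0)|^2-|Z(\xi_1)|^2\ge1$ for two points of $I$ at distance at most $r$. Then $|Z|^2$ has at most $C\sigma^{2\delta}$ critical points within distance $r$ of $\xi_0$.*

*Proof.* The derivative of $|Z|^2$ has modulus at least one at some intermediate point $\xi_2$. The function $Z$ is holomorphic in the disc of radius $5r$ about $\xi_2$, where it is bounded by $C\sum_ne^{-cn^2/\sigma^2+5r|n|}\le\exp(C\sigma^{2\delta})$. Apply Jensen's formula to the derivative of $Z(\xi)\overline{Z(\bar\xi)}$ on the discs of radii $2r$ and $4r$. ∎

## Appendix B. Weakly chaotic trajectories

### B.1 Reduction to level sets

Let $\mathcal E_x=\{\xi\in I:|Z(\xi)|>x\ell L\}$. We shall find $x_*>0$ and a continuous function $\Xi$, with $\Xi(\sqrt\epsilon\,x_*)=\alpha(\epsilon)$, such that:

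- **(a)** For $x>x_*$, the set $\mathcal E_x$ is empty w.h.p.
- **(b)** For $0<x<x_*$, its Lebesgue measure satisfies $L^{-1}\log(\sigma|\mathcal E_x|)\to\Xi(x)$ in probability.
- **(c)** For all $x,\delta>0$, w.h.p. $\mathcal E_x$ contains no interval of length $\sigma^{\delta-1}$.

These statements imply Theorem 2. By (a) and (b), the detection threshold for $|Z|$ is $(\sqrt\epsilon\,x_*+o(1))\ell L$. For $x$ slightly above $\sqrt\epsilon\,x_*$, (b) and (c) give at least $\sigma^{\Xi(x)-2\delta}$ components of $\mathcal E_x$. All but two of them contain a detected ridge.

For the upper bound, take $x$ slightly below $\sqrt\epsilon\,x_*$ and divide $I$ into intervals of length $\sigma^{\delta-1}$. By the derivative bound of Lemma 2, an interval containing a detected ridge meets $\mathcal E_x$ in measure at least $L^{-C}/\sigma$. There are thus at most $\sigma^{\Xi(x)+\delta}$ such intervals. By (c) and Lemma 4, each contains at most $C\sigma^{2\delta}$ ridges.

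It suffices to prove (a)–(c) when $f(a,l)=q_l$ and $q$ has finitely many harmonics. To see this, discard harmonics of total amplitude at most $\delta$. We may assume $Q\le CR$ in (W). The function $F_\xi$ of the remainder then has weight $C(\sqrt{QR}+\delta R)$, because $\min(2Q,CR\theta^k)\le C\sqrt{QR}\,\theta^{k/2}$. This weight has tail at most $C\delta^\gamma t^{-\gamma}$ for large $t$. By (A.3) with $b=\delta\ell$, the remainder changes $Z$ uniformly by at most $C\sqrt\delta\,\ell L$, with probability at least $1-C\sqrt\delta-o(1)$. The quantities $x_*$ and $\Xi$ below do not depend on $\delta$ once it is small, so we can let $\delta\to0$.

After this reduction $D_j$ depends only on $a_j$. If $\omega_k\in I$ is the frequency nearest to $\xi$ and $\Delta=|\xi-\omega_k|$, summing the geometric series gives

$$|D(\xi)|=A_k\left|\frac{\sin(\Delta R/2)}{\sin(\Delta/2)}\right|\mathbf 1_{R\le K}+O(1).\tag{B.1}$$

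### B.2 Averaging over the phases

Call $(\xi_1,\dots,\xi_d)$ *nonresonant* if $\|k\cdot\xi\|\ge\Omega/\sigma$ for all $k\in\mathbb Z^d$ with $0<|k|\le L^3$. The frequencies whose addition makes a nonresonant tuple resonant have measure at most $L^C\Omega/\sigma$.

Let $I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\phi}d\phi$. For fixed $\beta>0$ and a unit complex number $e$, put

$$X_j=\frac\beta\ell G(t_j,\xi)|D_j(\xi)|,\qquad \mathcal N(\xi)=\sum_{j=1}^J\log I_0(X_j),\qquad Y(\xi)=\frac\beta\ell\operatorname{Re}(eM(\xi))-\mathcal N(\xi).$$

Subtracting the random quantity $\mathcal N$ prevents trajectories with atypical trapping times from dominating the exponential moments.

**Lemma 5.** *For fixed $d$, uniformly over nonresonant tuples and over the directions $e$,*

$$\mathbb E\exp\big(Y(\xi_1)+\dots+Y(\xi_d)\big)=1+o(1).$$

*For one nonresonant frequency and fixed $r>0$,*

$$\log\mathbb Ee^{rY}=\sum_j\mathbb E\left[\frac{I_0(rX_j)}{I_0(X_j)^r}-1\right]+o(1).\tag{B.2}$$

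*Proof.* The variable $\exp(r\sum_iY(\xi_i))$ is a product over $j$. Replace the phases $\xi_i\tilde n_j$ in the $j$-th factor by free angles $\phi\in\mathbb T^d$, and denote its expectation by $1+u_j(\phi)$.

We have $X_j\le CL^2$, $\mathbb EX_j^2\le L^C/\sigma$ and $e^x/I_0(x)\le C\sqrt{1+x}$. The term linear in $D_j$ has mean zero. It follows that the angular derivatives of order $n\ge0$ of $u_j$, and of its derivative with respect to $t_j$, are $O(L^{C+2n}/\sigma)$, with $C$ independent of $n$.

In particular, $\sum_j\log(1+u_j(\xi\tilde n_j))$ is always $O(L^C)$ and equals $\sum_ju_j(\xi\tilde n_j)+o(1)$. Expand $u_j$ in a Fourier series. Taking $n$ large shows that the modes with $|k|>L^3$ contribute $o(1)$. By Lemma 3, the other nonzero modes contribute $O(L^C/\Omega)$, outside an event of probability $L^Ce^{-\Omega}$. Only the angular means $\bar u_j$ remain.

Our product divided by $\prod_j(1+u_j(\xi\tilde n_j))$ is a positive martingale of mean one. Its second moment is at most $\exp(L^C)$, by the same bounds with $2r$ in place of $r$. The exceptional event is therefore negligible by the Cauchy–Schwarz inequality, and the expectation equals $\exp(\sum_j\bar u_j+o(1))$. Both statements now follow from the definition of $I_0$. ∎

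### B.3 The normalization

For $\omega_k\in I$ and $0<\kappa\le1/\gamma$, define

$$\psi_{k,\kappa}(\beta)=\begin{cases}c_k\beta^\gamma\,\mathbf 1_{\kappa=1/\gamma},&\gamma<2,\\ c_k\kappa\beta^2,&\gamma=2,\end{cases}$$

where, respectively,

$$c_k=\frac{c_R\gamma A_k^\gamma}{m}\int G(t,\omega_k)^\gamma dt\int_0^\infty\frac{\log I_0(x)}{x^{\gamma+1}}dx,\qquad\quad c_k=\frac{c_RA_k^2}{2m\,w(\omega_k)}.$$

Let $\delta$ be small, with $1/(\gamma\delta)$ an integer. Around each $\omega_k\in I$ consider the shells $\sigma^{-\kappa}\le\Delta\le\sigma^{\delta-\kappa}$ for $\kappa=2\delta,3\delta,\dots,1/\gamma$, the last one being extended to $\Delta=0$. On each shell, in probability,

$$\sup\mathcal N/L\le\psi_{k,\kappa}(\beta)+o(1).\tag{B.3}$$

On the rest of $I$ the corresponding bound is $C\delta\beta^2+o(1)$. Moreover $\mathcal N/L\to\psi_{k,\kappa}(\beta)$ in probability, uniformly on

$$\mathcal A=\{\Delta\le1/(KL)\}\quad(\gamma<2,\ \kappa=1/\gamma),\qquad
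\mathcal A=\{\sigma^{-\kappa}\le\Delta\le2\sigma^{-\kappa}\}\quad(\gamma=2,\ \kappa<1/2).$$

To prove these claims, note that (B.1) gives $|D|\le\min(A_kR+C,\,C/\Delta)$. It also gives $|D|=(1+o(1))A_kR+O(1)$ for $R\le\min(K,1/(L\Delta))$. Thus $\mathcal N$ lies between sums of independent nonnegative terms that do not depend on $\xi$.

We compute their means using $\sum_j\sim(\sigma/m)\int dt$. The $O(1)$ terms in $|D|$ contribute $O(1)$.

- For $\gamma<2$, the tail of $R$ and the identity $\sigma\ell^{-\gamma}=L$ give $(c_k\beta^\gamma+o(1))L$. A cutoff at $C\sigma^\kappa$ with $\kappa<1/\gamma$ reduces the mean to $o(1)$.
- For $\gamma=2$, we use $\log I_0(x)\sim x^2/4$ at zero and $\mathbb E[R^2;R\le t]\sim2c_R\log t$. The terms with $R>\sigma^\kappa/L$ contribute only $O(\log L)$.

The sums concentrate about their means. For fixed $B$, the terms with $R\le B\ell$ are bounded and have total variance $O(L)$, while the others have total mean $O(B^{1-\gamma}L)$.

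Let $H_{k,\kappa}(x)=\sup_{\beta>0}(\beta x-\psi_{k,\kappa}(\beta))$ and

$$\Xi(x)=\sup_{k,\kappa}\,[\,1-\kappa-H_{k,\kappa}(x)\,].$$

The supremum selects the largest constant $c_*=\max c_k$. Let $x_*$ be the zero of $\Xi$.

For $\gamma<2$, only $\kappa=1/\gamma$ contributes, and $H$ is a multiple of $x^{\gamma/(\gamma-1)}$. Hence

$$\Xi(x)=(1-1/\gamma)\big(1-(x/x_*)^{\gamma/(\gamma-1)}\big).$$

For $\gamma=2$ we maximize $1-\kappa-x^2/(4c_*\kappa)$ over $0<\kappa\le1/2$. This gives $x_*=\sqrt{c_*}$ and $\Xi(x)=1-x/x_*$ for $x\le x_*$. In both cases $\Xi(\sqrt\epsilon\,x_*)=\alpha(\epsilon)$, and $\Xi<0$ beyond $x_*$.

### B.4 Upper bounds

The resonant frequencies are covered by $\Omega^3$ intervals of length $1/(\sigma\Omega)$. Apply (A.3) at one point of each, with $b=\ell L^{1/8}$ and $y=L^{3/4}$. All three terms are $o(\ell L)$ in probability, and $\Omega^3e^{-y}\to0$. By Lemma 2, w.h.p. $\mathcal E_x$ contains no resonant frequency.

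At a point of $\mathcal E_x$ in a given shell, (B.3) gives $Y\ge(\beta x-\psi_{k,\kappa}(\beta)-\delta')L$ for one of finitely many directions $e$. Here $\delta'>0$ is arbitrary. Integrate $\mathbb Ee^Y=1+o(1)$ over the nonresonant part of the shell, apply Markov's inequality and optimize in $\beta$. The shell contributes at most $\sigma^{\Xi(x)+2\delta}$ to $\sigma|\mathcal E_x|$ w.h.p. The same holds for the rest of $I$ if $\delta$ is small. This is the upper bound in (b).

It also proves (a). By Lemma 2, a point of $\mathcal E_x$ would force $\sigma|\mathcal E_{x'}|\ge L^{-C}$ for $x_*<x'<x$, whereas $\Xi(x')<0$.

For (c), the bound $|D|\le CR$ gives $\sup_I\mathcal N\le C\beta^\gamma L$ w.h.p. Choose $\beta$ so small that $C\beta^\gamma\le\beta x/4$, and then choose $d>4/(\beta x)$. At every point of $\mathcal E_x$ we have $Y\ge\beta xL/4$ for one of the directions $\pm1,\pm i$.

Divide $I$ into intervals of length $\sigma^{\delta-1}/2$. In each of them, at least half of the $d$-tuples are nonresonant. Integrate Lemma 5 over these tuples. On the event where the bound on $\mathcal N$ and Lemma 2 hold, a given interval lies in $\mathcal E_x$ with probability $O(\sigma^{-d\beta x/4})$. A union bound proves (c).

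### B.5 Lower bound

We use a truncated second moment. Let $x<x_*$. Choose a set $\mathcal A$ of Sec. B.3 for which $1-\kappa-H_{k,\kappa}(x)=\Xi(x)>0$, and remove its resonant points. Its measure is $\sigma^{-\kappa+o(1)}$. Drop the indices, take $e=1$, and choose $\beta$ with $\psi'(\beta)=x$. Then $H=\beta x-\psi=(\gamma-1)\psi$.

The computation of means in Sec. B.3, applied to (B.2), gives $L^{-1}\log\mathbb Ee^{rY}\to\Psi(r)$ uniformly on $\mathcal A$, for $r$ near $1$. For $\gamma=2$ we have $\Psi(r)=r(r-1)\psi$, and for $\gamma<2$,

$$\Psi(r)=\psi\,\frac{\int_0^\infty\big(I_0(rt)I_0(t)^{-r}-1\big)t^{-\gamma-1}dt}{\int_0^\infty\log I_0(t)\,t^{-\gamma-1}dt}.$$

In both cases $\Psi(1)=0$ and $\Psi'(1)=H$; for $\gamma<2$ this follows by integration by parts.

Put $W=e^Y\mathbf 1\{|Y/L-H|\le\delta\}$. Chernoff's bound with $r$ slightly above and slightly below $1$ gives $\mathbb EW=1+o(1)$. We use Lemma 5 for nonresonant pairs and $W\le\sigma^{H+\delta}$ for the others, and obtain

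$$\mathbb E\Big(\int_{\mathcal A}W\Big)^2\le(1+o(1))|\mathcal A|^2+|\mathcal A|\,\sigma^{H+\delta-1+o(1)}.$$

If $\delta<\Xi(x)$, the last term is negligible. So $\int_{\mathcal A}W\ge|\mathcal A|/2$ w.h.p., and $W>0$ on a set of measure at least $\sigma^{\Xi(x)-1-2\delta}$. On that set,

$$\frac\beta\ell\operatorname{Re}M=Y+\mathcal N\ge(\beta x-2\delta)L.$$

Lemma 2 and the continuity of $\Xi$ give the lower bound in (b). This completes the proof of Theorem 2. ∎

## Appendix C. Strongly chaotic trajectories

### C.1 The power spectrum

Let $f^b=f\mathbf 1_{R\le b}$, with martingale difference $D^b$. By Lemma 1, the sum $\sum_{0\le n<N}f^b_ne^{-i\xi n}$ differs by $O(b)$ from the sum of $e^{-i\xi n_j}D_j^b$ over the returns in $[0,N)$. By orthogonality and stationarity, the latter has mean square $N\,\mathbb E|D^b|^2/m$ under $\mu$. So $f^b$ has the continuous spectral density $S_b=\mathbb E|D^b|^2/m$ on $I$.

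Lemma 1 also gives $\|D^b-D^{b'}\|_2\le Cb^{1-\gamma/2}$ for $b'>b$. Since $f^b\to f$ in $L^2(\mu)$, the spectral measures converge in total variation. Hence $f$ has a continuous spectral density $S=S_b+O(b^{1-\gamma/2})$ on $I$.

From now on $b$ is the power of $L$ defined by $b^{1-\gamma/2}=L^{-9}$. Put

$$V_*=\max_IV,\qquad v=V/V_*,\qquad z=Z/\sqrt{\sigma V_*},\qquad p=|z|^2=P/V_*.$$

Primes denote derivatives in $y=\sigma\xi$. By Lemma 2 and (A.3), w.h.p. all derivatives of $z$ in $(s,y)$ of order at most three are $O(\sqrt L)$. Replacing $f$ by $f^b$ changes them by $O(L^{-17/2})$.

### C.2 Gaussian comparison

Take a grid $y_i$ of spacing $h=L^{-4}$. At each grid point let $X=(X_0,X_1,X_2)$ consist of the martingales for $f^b$ that approximate $(z,z',z'')$, plus $L^{-9}$ times an independent standard complex Gaussian vector. W.h.p., $X$ is within $L^{-8}$ of $(z,z',z'')$ at every grid point.

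Given $d$ grid points, form clusters by linking points at distance less than $\Omega$. To each cluster attach an independent circular stationary Gaussian process with covariance

$$\frac{S_b}{wV_*}\exp\big(-w^2(y-y')^2/4\big),$$

where $S_b$ and $w$ are evaluated at one point of the cluster. Let $\mathbf X^G$ collect the values and first two derivatives of these processes at the $d$ points, with the same added noise. Let $\mathbf X$ collect the vectors $X$.

**Lemma 6.** *For fixed $d$, uniformly in the points and in the Borel set $\mathcal B$,*

$$\mathbb P(\mathbf X\in\mathcal B)=(1+o(1))\,\mathbb P(\mathbf X^G\in\mathcal B)+O(e^{-cL^2}).$$

*Proof.* Regard the vectors as real. Let $\mathbf M$ be $\mathbf X$ without the noise, and let $\mathcal C$ be the covariance of $\mathbf X^G$ without the noise. The increments of $\mathbf M$ are $O(L^C/\sqrt\sigma)$.

The predictable covariances of $\mathbf M$ are sums of the type in Lemma 3, with $\zeta=\xi\pm\xi'$ and with functions $\Phi$ of weight $L^C$. The sums with $\xi+\xi'$ are negligible because $I\subset(0,\pi)$. So are the sums linking different clusters. Within a cluster we use the second case of Lemma 3, the bound (A.4), and $\int G^2e^{-iyt}dt=w^{-1}e^{-w^2y^2/4}$. The predictable covariance is thus $\mathcal C+O(L^C/\Omega)$, outside an event of probability $Ce^{-\Omega}$.

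Let $\mathbf t=\mathbf t_0+i\mathbf t_1$ be bounded by a fixed power of $L$. Divide $e^{\mathbf t\cdot\mathbf M}$ by the product of the conditional expectations of its factors. The quotient has mean one and second absolute moment at most $\exp(L^C)$. The logarithm of the divisor is always $O(L^C)$. By Taylor expansion, it equals $\mathbf t\cdot\mathcal C\mathbf t/2+O(L^C/\Omega)$ outside the exceptional event. This event is negligible by the Cauchy–Schwarz inequality. Treating first real and then complex $\mathbf t$, we get

$$\mathbb Ee^{\mathbf t\cdot\mathbf M}=e^{\mathbf t\cdot\mathcal C\mathbf t/2}+O(\Omega^{-1/2})\,e^{\mathbf t_0\cdot\mathcal C\mathbf t_0/2}.\tag{C.1}$$

Let $\mathcal C'$ be the covariance with the noise included. Its eigenvalues lie between $cL^{-18}$ and $C$. For $|\mathbf x|\le L$, compute the density of $\mathbf X$ at $\mathbf x$ by Fourier inversion along $\mathbf t_0=\mathcal C'^{-1}\mathbf x$. Use (C.1) for $|\mathbf t_1|\le L^{10}$. For larger $|\mathbf t_1|$, use $|\mathbb Ee^{\mathbf t\cdot\mathbf M}|\le\mathbb Ee^{\mathbf t_0\cdot\mathbf M}$ and the factor $\exp(-cL^{-18}|\mathbf t_1|^2)$ due to the noise.

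The result is the Gaussian density plus $o(1)\exp(-\mathbf x\cdot\mathcal C'^{-1}\mathbf x/2)$. Since $\det\mathcal C'\le C$, the relative error is $o(1)$. Finally, (C.1) for real $\mathbf t$ gives $\mathbb P(|\mathbf X|>L)\le Ce^{-cL^2}$. ∎

### C.3 Ridges above a fixed level

We now use a discrete form of Rice's formula and the usual Poisson approximation for high peaks [20]. Let $cL\le\lambda\le2L$, and let $N(\lambda)$ count the local maxima of $p$ of height at least $\lambda$. At a grid point put

$$p_0=|X_0|^2,\qquad p_1=2\operatorname{Re}\bar X_0X_1,\qquad p_2=2|X_1|^2+2\operatorname{Re}\bar X_0X_2.$$

For a small constant $\kappa>0$, define the events

$$A_i^\pm=\{v\ge\tfrac12,\ \ p_0\ge\lambda\mp L^{-1},\ \ p_2\le-1,\ \ \mp L^{-6}<p_1<h|p_2|\pm L^{-6}\},$$

$$B_i=\{p_0\ge\lambda-1\}\cap\{v<\tfrac12\ \text{ or }\ |X_1|+|X_2+w^2X_0/2|\ge\kappa\sqrt L\}.$$

W.h.p., on every cell $[y_i,y_i+h]$,

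$$p=p_0+O(L^{-3}),\qquad p'=p_1+(y-y_i)p_2+O(L^{-7}),\qquad p''=p_2+O(L^{-3}).$$

So $A_i^-$ implies that the cell contains exactly one maximum above $\lambda$. Conversely, suppose that the cell contains such a maximum and that $B_i$ fails. Then $p_2\le-w^2p_0/2$, the maximum is unique, and $A_i^+$ holds.

In the Gaussian model, $X_0$, $X_1$ and $X_2+w^2X_0/2$ are independent with variances $v$, $vw^2/2$ and $vw^4/2$, up to an error $O(L^{-9})$ in the covariance. When $v\ge1/2$, this error changes the density on $|X|\le L$ by a factor $1+o(1)$. When $v<1/2$, we simply use $\mathbb P(p_0\ge\lambda-1)\le Ce^{-2\lambda}$. Therefore

$$\mathbb P(B_i)\le e^{-\lambda}\sigma^{-c}.\tag{C.2}$$

The variable $p_0$ is exponential with mean $v$. Given $X_0$, the variable $p_1$ is normal with variance $vw^2p_0$, and $p_2=-w^2p_0(1+o(1))$ in mean when $p_0\ge\lambda-1$. For $v\ge1/2$ this gives

$$\mathbb P(A_i^\pm)=(1+o(1))\,h\,w\sqrt{\frac{\lambda}{2\pi v}}\,e^{-\lambda/v}.$$

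Since $v$ varies by $O(L^{-9})$ across a cell, both sums over $i$ are asymptotic to

$$\Lambda(\lambda)=\sigma\int_Iw\sqrt{\frac\lambda{2\pi v}}\,e^{-\lambda/v}\,d\xi=\sigma e^{-\lambda+o(\lambda)}.\tag{C.3}$$

The last equality holds because $v$ is continuous with maximum one.

By Lemma 6, $d$ points at mutual distance at least $\Omega$ all have $p_0\ge\lambda/2$ with probability $O(e^{-d\lambda/2})$. Taking $d$ large shows that w.h.p. every $y$-interval of length $\sigma^\delta$ contains a point with $p<2\lambda/3$. By Lemma 4, no cell then contains more than $C\sigma^{2\delta}$ maxima above $\lambda$. For small $\delta$, (C.2) and the inclusion $A_i^-\subset A_i^+$ give, in probability,

$$N(\lambda)=N^-+o(\Lambda(\lambda)),\qquad N^-=\sum_i\mathbf 1_{A_i^-}.$$

**Many ridges.** Suppose that $\Lambda\ge\sigma^c$. In $\mathbb E(N^-)^2$, pairs at distance at least $\Omega$ contribute at most $(1+o(1))\Lambda^2$, and the others contribute $O(\Lambda\Omega/h)$. Hence

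$$N(\lambda)/\Lambda(\lambda)\to1\quad\text{in probability}.\tag{C.4}$$

**The main ridge.** Suppose that $\Lambda(\lambda)\to x\in(0,\infty)$, so that $\lambda=L+o(L)$. We first show that, in the Gaussian model, two distinct points of one cluster satisfy

$$\mathbb P(A_i^-\cap A_j^-)\le e^{-\lambda}\sigma^{-c}.\tag{C.5}$$

Let $r_0$ be a small constant. If $|y_i-y_j|\ge r_0$, the covariance matrix of the two values $X_0$ has eigenvalues at most $1+e^{-w^2r_0^2/4}+o(1)<2$. Their squared moduli sum to at least $2\lambda$, which gives (C.5).

If $|y_i-y_j|<r_0$, discard an event of probability $\sigma^{-3}$, outside which the first three derivatives of the Gaussian process are $O(\sqrt L)$ nearby and the noise is at most $L^{-8}$. The two events then force two distinct maxima. But if $B_i$ fails, $p''\le-w^2\lambda/2+CLr_0<0$ between them, which is impossible. So (C.5) follows from (C.2).

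Now consider the $d$-th factorial moment of $N^-$. By Lemma 6, the clusters factorize. Tuples of isolated points contribute $x^d+o(1)$. A cluster summed over its positions contributes at most $\sigma^{1+o(1)}e^{-\lambda}=\sigma^{o(1)}$, and at most $\sigma^{-c}$ if it has two or more points. So $N^-$ converges to a Poisson variable of mean $x$. At the endpoints of $I$ we have $p<\lambda$ w.h.p. Therefore

$$\mu\big(\max_Ip<\lambda\big)\to e^{-x}.\tag{C.6}$$

### C.4 Proof of Theorem 3

By (C.3) and (C.6), $\max p=L+o(L)$ in probability. Since $N_\epsilon=N(\epsilon\max p)$ and $N(\cdot)$ is monotone, (C.4) proves (i).

Under the hypothesis of (ii), Laplace's method in (C.3) gives

$$\Lambda(\lambda)\sim\sigma w(\xi_*)\sqrt{\frac{\lambda}{2\pi}}\;e^{-\lambda}\sqrt{\frac{2\pi}{\lambda\tau^2}}=\nu e^{-\lambda}.$$

By (C.6), $E_\sigma=\nu e^{-\max p}$ converges in law to a standard exponential variable. Apply (C.4) on a fine finite grid of levels $\epsilon\log\nu+O(1)$ and use monotonicity. This yields

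$$N_\epsilon=(1+o(1))\,\nu^{1-\epsilon}E_\sigma^{\,\epsilon}\quad\text{in probability},$$

which proves both statements of (ii).

For (iii), stationarity gives $\max_Ip=L+o(L)$ at any finite set of values of $s$. Since $|\partial_sp|\le CL$, the detection threshold is $\epsilon L+o(L)$ uniformly for $|s|\le1$.

By (C.2), (C.4) and the bound on the number of maxima per cell, all but a vanishing proportion of the ridges detected at $s=0$ satisfy

$$p\le(\epsilon+\kappa)L,\qquad|z'|+|z''+w^2z/2|\le2\kappa\sqrt L.$$

For the Gaussian window we have, at $s=0$ and up to $o(1)$,

$$\partial_sz=iz'/w^2,\qquad\partial_sz'=iz''/w^2,\qquad\partial_s^2z=-z''/w^4-z/w^2.$$

Let $y_*$ be such a ridge. On the circle $s^2+(y-y_*)^2=r^2$, Taylor's formula gives

$$p\le\epsilon L\left(1-\frac{s^2}{2w^2}-\frac{w^2(y-y_*)^2}{2}+O(\kappa+r^3)\right).$$

Choose $r<\delta$ small and then $\kappa\ll r^2$. The whole circle lies below the detection threshold, so the component containing the ridge stays inside it. ∎
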